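# Strong posterior consistency for discretely observed diffusions under a prior mass condition alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonparametric Bayesian estimation of the drift of an ergodic diffusion from low-frequency data. For scalar diffusions, and for gradient diffusions in any dimension, every prior with the Kullback–Leibler property is shown to be consistent in total variation of the transition kernels. No boundedness, equicontinuity, entropy or mixing condition is needed. The topology is essentially the finest possible, and the statement is false for non-gradient drifts. We also prove a contraction theorem and exhibit Gaussian priors that attain the minimax rate for the drift.

## 1. Introduction

Let $X$ be the stationary solution in $\mathbb R^d$ of
$$dX_t=b(X_t)\,dt+dW_t,\tag{1.1}$$
where $W$ is a Brownian motion and the unknown drift $b$ is a gradient. For $d=1$ this is no restriction. We observe $\mathbb X_n=(X_0,X_\Delta,\dots,X_{n\Delta})$ with $\Delta>0$ fixed, and ask when the posterior of a prior $\Pi$ concentrates at the true drift $b_0$.

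Van der Meulen and van Zanten [17], adapting a martingale argument of Tang and Ghosal [23], proved consistency in a weak topology for $d=1$. Besides a prior mass condition, they need the prior to live on a uniformly bounded, locally uniformly equicontinuous class. Gugushvili and Spreij [13] allowed a uniform linear growth bound instead of boundedness, and treated gradient drifts in $\mathbb R^d$ with uniformly bounded derivatives. Koskela, Spanò and Jenkins [16] added jumps, under a uniform Lipschitz condition. All three papers use the weak topology and exclude Gaussian process priors. Stronger topologies and contraction rates are posed as open problems in [17] and [13].

Rates are known for reflected diffusions. Nickl and Söhl [20], building on [12], obtained minimax rates on an interval, with the diffusion coefficient unknown as well. Their priors must be supported on a fixed smoothness ball, because their tests deteriorate with the spectral gap of the alternative. Gaussian priors for an unknown diffusivity, with known invariant law, are analysed in [19, 1].

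Our main result, Theorem 3.2, is that the prior mass condition by itself gives consistency in total variation, in every dimension. This contrasts with i.i.d. density estimation, where it gives weak consistency [22] but not strong consistency [3]. Theorem 3.3 shows that the topology is essentially optimal and that the gradient assumption cannot be removed. Theorem 3.4 gives contraction rates with no mixing assumption on the support of the prior.

The proof has two parts. First, reversibility shows that if the empirical law of consecutive pairs has a non-negligible chance of lying in a convex set, then a small perturbation of the drift has its pair law near that set. The ideas behind this step are those of Csiszár [6] and Donsker and Varadhan [8]. Second, weak and total variation convergence of pair laws coincide in our model. The reason is familiar from homogenization [15]: an oscillating potential slows the process down, and low-frequency data can detect this. To exploit it without ellipticity bounds we use Allard's strong constancy lemma [2].

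Section 2 describes the model, Section 3 states the results and Section 4 applies them. Proofs are in Sections 5 and 6, followed by concluding remarks. The Appendix proves Allard's lemma.

### 1.1. Notation

Absolutely continuous measures are identified with their densities. We write $K(P,Q)$ for the Kullback–Leibler divergence, $\|P-Q\|=\int|p-q|$ and $h^2(P,Q)=\int(\sqrt p-\sqrt q)^2$. Thus $h^2\le K$ and $h^2(P,Q)\le\|P-Q\|\le2h(P,Q)$. For a law $\nu$ and a kernel $P$, $\nu\otimes P$ is the measure $\nu(dx)P(x,dy)$. Indices $0$ and $k$ abbreviate $b_0$ and $b_k$. Positive constants $c,C$ may change from line to line.

## 2. Setup

### 2.1. The diffusion model

Let $\mathscr B$ be the set of all $b=\nabla V$ with $V\in C^1(\mathbb R^d)$ and $\int e^{2V}<\infty$. For $d=1$ these are all continuous drifts with finite speed measure. Normalize the potential $V_b$ so that $\pi_b=e^{2V_b}$ is the density of a probability measure $\mu_b$.

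We use the following standard facts [5, 9]. Equation (1.1) has a unique, non-explosive weak solution, which is ergodic and reversible with respect to $\mu_b$. Its transition densities $p_b(t,x,y)$ are positive and continuous. On $L^2(\mu_b)$ its semigroup is $P_t^b=e^{-tA_b}$, where $A_b\ge0$ is the self-adjoint operator of the form
$$\mathcal E_b(f,g)=\tfrac12\int\nabla f\cdot\nabla g\,d\mu_b .$$
We put $\mathcal E_b(f)=\mathcal E_b(f,f)$. The domain of the form is $H_b=\{f\in H^1_{\rm loc}:f,|\nabla f|\in L^2(\mu_b)\}$, with squared norm $\|f\|_{2,\mu_b}^2+\mathcal E_b(f)$, and $C_c^\infty$ is dense in it.

Write $P_b=P^b_\Delta$. Let $Q_b=\mu_b\otimes P_b$ be the law of $(X_0,X_\Delta)$, with symmetric density $q_b$. Girsanov's theorem, localized, gives as in [17, Lemma 5.1]
$$\mathrm{KL}(b',b):=K(Q_{b'},\mu_{b'}\otimes P_b)\le\tfrac\Delta2\|b-b'\|^2_{2,\mu_{b'}}.\tag{2.1}$$

### 2.2. The Bayes procedure

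Let $\mathbb P_b$ be the stationary law of $X$ and fix $b_0\in\mathscr B$. The posterior is
$$\Pi(S\mid\mathbb X_n)=\frac{\int_SL_n\,d\Pi}{\int L_n\,d\Pi},\qquad L_n(b)=\frac{\pi_b(X_0)}{\pi_0(X_0)}\prod_{i=1}^n\frac{p_b(\Delta,X_{(i-1)\Delta},X_{i\Delta})}{p_0(\Delta,X_{(i-1)\Delta},X_{i\Delta})}.$$
As in [17], joint measurability of the likelihood is understood. The empirical law of the $n$ pairs $(X_{(i-1)\Delta},X_{i\Delta})$ is denoted by $\hat Q_n$.

## 3. Consistency and contraction rates

We compare transition kernels and potentials by
$$\rho(b,b_0)=\iint|p_b-p_0|(\Delta,x,y)\,dy\,\mu_0(dx),\qquad\gamma(b,b_0)^2=\inf_{a\in\mathbb R}\int1\wedge(V_b-V_0-a)^2\,d\mu_0 .$$
The topology of [17] is generated by the quantities $\|P_bf-P_0f\|_{1,\nu}$, with $f$ bounded and continuous and $\nu$ a finite measure. The distance $\rho$ controls both this topology and the potential.

**Lemma 3.1.** *If $\rho(b_k,b_0)\to0$, then $\gamma(b_k,b_0)\to0$. Moreover $\|P_{b_k}f-P_0f\|_{1,\nu}\to0$ for every bounded continuous $f$ and every finite, absolutely continuous $\nu$. For $d=1$ this holds for every finite $\nu$.*

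*Proof.* We have $p_k(\Delta,\cdot,\cdot)\to p_0(\Delta,\cdot,\cdot)$ locally in measure, and $e^{2V_k(y)-2V_k(x)}=p_k(\Delta,x,y)/p_k(\Delta,y,x)$. So $(V_k-V_0)(y)-(V_k-V_0)(x)\to0$ in $\mu_0\otimes\mu_0$-measure, which gives the first claim. The second follows by dominated convergence.

Let $d=1$. Coupling two copies of the process at their meeting time shows that $x\mapsto P_{b_k}(x,(-\infty,y])$ is monotone. These functions converge in measure to a continuous limit, hence pointwise. Thus $P_{b_k}f(x)\to P_0f(x)$ for every $x$. ∎

**Theorem 3.2.** *Let $d\ge1$ and let $\Pi$ be any prior on $\mathscr B$ such that*
$$\Pi(b:\mathrm{KL}(b_0,b)<\varepsilon)>0\quad\text{for all }\varepsilon>0.\tag{3.1}$$
*Then for every $\varepsilon>0$ there is a $c>0$ such that, $\mathbb P_0$-almost surely,*
$$\Pi(b:\rho(b,b_0)>\varepsilon\mid\mathbb X_n)\le e^{-cn}\quad\text{for all large }n.$$

By (2.1), condition (3.1) holds if $\Pi$ charges all $L^2(\mu_0)$-balls around $b_0$. So the main theorem of [17] remains true with both its boundedness and its equicontinuity assumption deleted. The next result shows that little more can be asked.

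**Theorem 3.3.** *(i) Let $b_k\in\mathscr B$ satisfy $\rho(b_k,b_0)\to0$ and $\limsup_k\|\mu_k-\mu_0\|<2$. Then some prior satisfies (3.1) and $\Pi(\{b_1,b_2,\dots\}\mid\mathbb X_n)\to1$ almost surely.*

*(ii) Let $d=2$ and $b_0(x)=-x$. There are an $\varepsilon>0$ and a prior on smooth ergodic drifts, not all of them gradients, that satisfies (3.1) and $\Pi(\rho(b,b_0)>\varepsilon\mid\mathbb X_n)\to1$ almost surely.*

Part (ii) extends to all $d\ge2$ by adding independent coordinates. Part (i) says that no topology finer than that of $\rho$ will do, apart from sequences whose invariant laws become singular to $\mu_0$. Here are two instances.

- Let $b_k=b_0$ on $[-k,k]^d$, with $\mu_k([-k,k]^d)=1/2$. Then $\rho(b_k,b_0)\to0$ and $\|\mu_k-\mu_0\|\to1$. So (3.1) does not give consistency for $\mu_b$, and the constant $a$ in $\gamma$ is needed.
- Let $V_k=V_0+k^{-1/2}\zeta(x)\sin(kx_1)+\text{const}$, with $0\ne\zeta\in C_c^\infty$. The potentials converge uniformly, so the resolvents converge on $L^2(\mu_0)$ and $Q_k\to Q_0$ weakly. Proposition 5.2 below then shows that (i) applies. So (3.1) does not give consistency for $b$ in $L^1_{\rm loc}$.

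Rates follow from conditions of the usual form [10]. Only the true process has to mix.

**Theorem 3.4.** *Suppose $\operatorname{Var}_{\mu_0}f\le C\mathcal E_0(f)$ for all $f\in H_0$. Let $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$, and assume*
$$\Pi\big(b:K(\mu_0,\mu_b)+n\,\mathrm{KL}(b_0,b)\le n\varepsilon_n^2\big)\ge e^{-n\varepsilon_n^2}.\tag{3.2}$$
*Let $L>2$. Suppose there are a constant $L'$ and sets $\mathscr B_n$ with $\Pi(\mathscr B\setminus\mathscr B_n)\le e^{-Ln\varepsilon_n^2}$, such that $\{V_b:b\in\mathscr B_n\}$ is covered by $e^{L'n\varepsilon_n^2}$ uniform balls of radius $L'\varepsilon_n$. Then for some $M$,*
$$\limsup_n\mathbb E_0\,\Pi\big(b\notin\mathscr B_n\text{ or }\gamma(b,b_0)>M\varepsilon_n\mid\mathbb X_n\big)\le1/(L-2).$$

If such sets exist for every $L$, the posterior therefore contracts at rate $M_n\varepsilon_n$ for every $M_n\to\infty$.

Checking (3.2) by (2.1) loses one derivative. The following bound does not. Bounds in the same spirit were proved in [12, 20, 19] for bounded domains and coefficients in a smoothness ball. Here only the uniform distance between the potentials enters.

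**Proposition 3.5.** *Suppose $A_0$ has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$ with $\lambda_j\ge\kappa j^\theta$, where $\kappa,\theta>0$. There are $\delta_0,C>0$, depending only on $\kappa,\theta,\Delta$, such that*
$$\mathrm{KL}(b_0,b)\le C\|V_b-V_0\|_\infty^2\quad\text{whenever }\|V_b-V_0\|_\infty\le\delta_0 .$$

The hypothesis holds if $V_0+|x|^2/2$ is bounded, by min–max comparison with the Ornstein–Uhlenbeck operator. Note also that $K(\mu_0,\mu_b)\le2\|V_b-V_0\|_\infty$.

## 4. Examples of priors

**Example 4.1 (Stationary Gaussian fields).** Let $b(x)=-x+\nabla Z(x)$, where $Z$ is a centred stationary Gaussian field with $C^1$ paths and a positive continuous spectral density. Almost surely $Z=o(|x|^2)$, so $b\in\mathscr B$. We claim that the posterior is consistent at every $b_0\in\mathscr B$ with $x+b_0\in L^2(\mu_0)$.

Indeed, $\nabla Z$ is a Gaussian element of $L^2(\mu_0)$. The Cameron–Martin space of $Z$ contains the band-limited Schwartz functions, so the support of $\nabla Z$ contains $\nabla f$ for all $f\in C_c^\infty$, hence for all $f\in H_0$. Truncating $V_0+|x|^2/2$ shows that the support contains $x+b_0$. Thus (3.1) holds.

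**Example 4.2 (Gaussian wavelet series).** Let $s>\max(1,d/2)$ and $b_0=-x+\nabla w_0$, where $w_0\in C^s(\mathbb R^d)$ is supported in $[0,1]^d$. Take a compactly supported orthonormal wavelet basis of regularity greater than $s$. Keep the functions $\psi_{jk}$, $j\ge0$, whose supports meet $[0,1]^d$, with the scaling functions at level $0$. They all vanish outside a cube $D$. Let
$$b=-x+\nabla w,\qquad w=\sum_{j,k}2^{-j(s+d/2)}\xi_{jk}\psi_{jk},$$
with independent standard normal $\xi_{jk}$. Then for every $M_n\to\infty$,
$$\Pi\big(\|b-b_0\|_{L^2(dx)}>M_n\,n^{-(s-1)/(2s+d)}\mid\mathbb X_n\big)\to0\quad\text{in }\mathbb P_0\text{-probability}.\tag{4.1}$$

To prove this, let $2^J\asymp n^{1/(2s+d)}$ and $\varepsilon_n\asymp2^{-Js}$, so that $2^{Jd}\asymp n\varepsilon_n^2$. Consider the event that $|\xi_{jk}|\le2^{(j-J)(s+1)}$ for $j\le J$ and $|\xi_{jk}|\le1+j-J$ for $j>J$. It has probability at least $e^{-C2^{Jd}}$ and implies $\|w\|_\infty\le C\varepsilon_n$. The truncation of $w_0$ at level $J$ is within $C\varepsilon_n$ of $w_0$ uniformly and has squared Cameron–Martin norm $O(2^{Jd})$.

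These two bounds are the hypothesis of [25, Theorem 2.1]. That theorem gives $\Pi(\|w-w_0\|_\infty\le C\varepsilon_n)\ge e^{-Cn\varepsilon_n^2}$ and, for every $L$, sets with the mass and covering properties of Theorem 3.4. Normalizing potentials at most doubles uniform distances. So (3.2) follows from Proposition 3.5, once $\varepsilon_n$ is multiplied by a large constant. By chi-square tail bounds we may also require on $\mathscr B_n$ that $\sum_k\xi_{jk}^2\le C_L2^{jd}$ for all $j>J$.

Now let $b\in\mathscr B_n$ with $\gamma(b,b_0)\le M\varepsilon_n$. Write $w-w_0=v+v'$, where $v$ comprises the levels $j\le J$. Then $\|v'\|_2\le C\varepsilon_n$ and $\|\nabla v'\|_2\le C2^J\varepsilon_n$. Since $w=w_0$ outside $D$, the bound on $\gamma$ gives $\int1\wedge v^2\,dx\le C\varepsilon_n^2$. If $\|v\|_\infty>1$, Bernstein's inequality $\|\nabla v\|_\infty\le C2^J\|v\|_\infty$ makes this integral at least $c2^{-Jd}$. For large $n$ that is impossible, because $s>d/2$. Hence $\|v\|_2\le C\varepsilon_n$ and $\|\nabla v\|_2\le C2^J\varepsilon_n$, which proves (4.1).

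The rate is minimax over $C^s$-balls. Indeed, take $w_\omega=a2^{-J(s+d/2)}\sum_k\omega_k\psi_{Jk}$ with $\omega_k\in\{0,1\}$, using the wavelets supported in $[0,1]^d$. The Varshamov–Gilbert bound gives $e^{c2^{Jd}}$ such functions whose gradients are $ca2^J\varepsilon_n$ apart in $L^2$. By Proposition 3.5, the divergences between the laws of $\mathbb X_n$ are at most $Ca^22^{Jd}+o(1)$. For small $a$, the lower bound [24, Theorem 2.5] applies.

**Example 4.3 (Adaptation).** In the same setting, draw $J'$ with $\Pi(J'=j)\propto e^{-j2^{jd}}$ and let $w=\sum_{j\le J'}\sum_k\xi_{jk}\psi_{jk}$. This prior does not depend on $s$. It satisfies (4.1) with $n/\log n$ in place of $n$.

To see this, take $2^J\asymp(n/\log n)^{1/(2s+d)}$ and $\varepsilon_n\asymp2^{-Js}$. For (3.2), use the event that $J'=J$ and all coefficients are within $1/n$ of those of $w_0$. For $\mathscr B_n$, use $\{J'\le J+C_L,\ \max|\xi_{jk}|\le n\}$. The passage from $\gamma$ to the drift is unchanged.

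## 5. Proof of Theorem 3.2

The first lemma takes the place of mixing assumptions on the alternatives.

**Lemma 5.1.** *Let $b\in\mathscr B$ and let $E\in\sigma(\mathbb X_n)$ satisfy $\mathbb P_b(E)\ge e^{-n\delta}$. Put $\bar Q=\mathbb E_b(\hat Q_n\mid E)$. There is a smooth $\tilde g>0$, constant outside a compact set, with $\int\tilde g^2d\mu_b=1$, such that $\tilde b=b+\nabla\log\tilde g$ satisfies*
$$h^2(\bar Q,Q_{\tilde b})+h^2(Q_{\tilde b},\mu_{\tilde b}\otimes P_b)+\mathcal E_b(\tilde g)\le C(\delta+1/n).$$
*Here $\mu_{\tilde b}=\tilde g^2\mu_b$, and $C$ depends only on $\Delta$.*

*Proof.* Put $\tau=\delta+1/n$. If $\tau>1/100$, take $\tilde g=1$. Otherwise let $R=\mathbb P_b(\cdot\mid E)$, so that $K(R,\mathbb P_b)\le n\delta$. Under $R$, let $\nu_i$ be the law of $X_{i\Delta}$ and $R_i$ that of the $i$th pair. The chain rule and convexity give $\sum_iK(R_i,\nu_{i-1}\otimes P_b)\le n\delta$.

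Write the two marginals of $\bar Q$ as $g^2\mu_b$ and $g_*^2\mu_b$, with $g,g_*\ge0$. Joint convexity of $K$ yields
$$K(\bar Q,g(x)^2Q_b)\le\delta,\qquad K(\bar Q,g_*(y)^2Q_b)\le\delta,$$
the second bound by time reversal. The marginals differ by $(\nu_0-\nu_n)/n$, so $\|g-g_*\|^2_{2,\mu_b}\le2/n$. The triangle inequality for $h$ now gives
$$\langle g,(1-P_b)g\rangle_{\mu_b}=\tfrac12\int(g(x)-g(y))^2\,dQ_b\le4\tau .$$
By the spectral theorem, $\|g-P_bg\|_{2,\mu_b}^2\le4\tau$ and $\mathcal E_b(P_bg)\le4\tau/\Delta$.

Approximate $P_bg$ in $H_b$ by $\phi\in C_c^\infty$, and let $\tilde g$ be $(\phi^2+\eta^2)^{1/2}$, normalized, with $\eta>0$ small. Then $\|\tilde g-g\|^2_{2,\mu_b}+\mathcal E_b(\tilde g)\le C\tau$. Since $\|\tilde b-b\|^2_{2,\mu_{\tilde b}}=2\mathcal E_b(\tilde g)$, (2.1) bounds the second term in the lemma. For the first, use
$$h(\bar Q,Q_{\tilde b})\le\sqrt\delta+\|g-\tilde g\|_{2,\mu_b}+h(\mu_{\tilde b}\otimes P_b,Q_{\tilde b}).\qquad∎$$

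**Proposition 5.2.** *If $b_k\in\mathscr B$ and $Q_k\to Q_0$ weakly, then $\|Q_k-Q_0\|\to0$.*

*Proof. Step 1: the correctors vanish.* For $s\ge0$ and $0\le\lambda\le\Lambda$, let
$$J(s,\lambda)=e^{-\Delta s}-e^{-\Delta\lambda}+\Delta e^{-\Delta\lambda}(s-\lambda).$$
Taylor's formula and the inequality $e^{-t}-1+t\ge t^2/(2+|t|)$ give
$$c_\Lambda\frac{(s-\lambda)^2}{1+s}\le J(s,\lambda)\le\frac{\Delta^2}2(s-\lambda)^2.\tag{5.1}$$
The integral of $J(\cdot,\lambda)$ against the spectral measure of $f$ for $A_k$ equals
$$J_k(f,\lambda)=\int f(x)f(y)\,dQ_k+e^{-\Delta\lambda}\int\Big(\frac\Delta2|\nabla f|^2-(1+\Delta\lambda)f^2\Big)d\mu_k .$$
For $f\in C_c^\infty$ this converges to $J_0(f,\lambda)$, by weak convergence.

For $f\in C_c^\infty$ and $g\in C_c$, define the seminorm
$$N(f,g)=\limsup_k\sup_{\|\phi\|_{H_k}\le1}\big|\mathcal E_k(f,\phi)-\langle g,\phi\rangle_{\mu_k}\big|.$$
It is at most $\mathcal E_0(f)^{1/2}+\|g\|_{2,\mu_0}$, so it extends continuously to $H_0\times L^2(\mu_0)$. The spectral theorem and the lower bound in (5.1) give $N(f,\lambda f)^2\le J_0(f,\lambda)/c_\Lambda$ for $f\in C_c^\infty$. By continuity this holds for all $f\in H_0$.

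Suppose $f$ has $A_0$-spectrum in $[0,\Lambda)$. Cut this interval into $m$ equal parts with left endpoints $\lambda_j$, and let $f_j$ be the spectral components of $f$. The upper bound in (5.1) gives
$$N(f_j,A_0f_j)\le N(f_j,\lambda_jf_j)+\|(A_0-\lambda_j)f_j\|_{2,\mu_0}\le C_\Lambda\|f_j\|_{2,\mu_0}/m .$$
Summing, $N(f,A_0f)\le C_\Lambda\|f\|_{2,\mu_0}/\sqrt m$ for every $m$. Hence $N(f,A_0f)=0$ for these $f$, and by spectral truncation for all $f$ in the domain of $A_0$.

Fix an integer $R\ge1$ and put $D'=[-R,R]^d$ and $D=(-R-1,R+1)^d$. Until the end of Step 4, constants may depend on $R$. Choose $f\in C_c^\infty$ equal to $x_i$ on $D$, so that $A_0f=-b_{0,i}$ there. The Riesz theorem gives $\chi_{k,i}\in H_k$, with norm tending to $0$, such that
$$\mathcal E_k(f,\phi)-\langle A_0f,\phi\rangle_{\mu_k}=\mathcal E_k(\chi_{k,i},\phi)+\langle\chi_{k,i},\phi\rangle_{\mu_k},\qquad\phi\in H_k .$$
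Let $\Xi_k$ be the matrix with rows $\nabla\chi_{k,i}$, and let $\beta_k=2(b_0-\chi_k)$. For $\phi$ supported in $D$, the display says that $\operatorname{div}(\pi_k(I-\Xi_k))=\pi_k\beta_k$, the divergence acting on rows. Therefore, for every $f\in H_k$,
$$\nabla(f\pi_k)=\operatorname{div}(f\pi_k\Xi_k)+\pi_k(I-\Xi_k)\nabla f+f\pi_k\beta_k\quad\text{in }D,\tag{5.2}$$
where $\int(|\Xi_k|^2+|\chi_k|^2)\,d\mu_k\to0$.

*Step 2: the invariant densities converge.* For $1/r$ an integer, let $S_r$ average a function over the cubes of the grid $r\mathbb Z^d$. Let $0\le f\le L$ and $\mathcal E_k(f)\le L$. Apply Lemma A.1 to (5.2) on each grid cube in $D'$, and sum. Uniformly in $f$,
$$\|f\pi_k-S_r(f\pi_k)\|_1\le2L\mu_k(\mathbb R^d\setminus D')+2^d\varepsilon L+C_{\varepsilon,L}\,(o(1)+r).$$
Let $k\to\infty$, $r\to0$, $\varepsilon\to0$ and $R\to\infty$, in this order. For every $L$ we obtain
$$\lim_{r\to0}\limsup_k\ \sup\big\{\|f\pi_k-S_r(f\pi_k)\|_1:0\le f\le L,\ \mathcal E_k(f)\le L\big\}=0.\tag{5.3}$$
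Weak convergence gives $S_r\pi_k\to S_r\pi_0$ in $L^1$ for fixed $r$. Taking $f=1$, we conclude that $\pi_k\to\pi_0$ in $L^1$.

*Step 3: a pointwise Poincaré inequality on a large set.* Let $\mathcal M$ be the maximal operator over centred cubes. The functions
$$w_k=1_D\big(|\pi_k-\pi_0|+(|\Xi_k|^2+|\chi_k|^2)\pi_k\big)$$
tend to $0$ in $L^1$. Choose $\eta_k\to0$ with $\|w_k\|_1/\eta_k\to0$, and put $\Gamma_k=\{x\in D':\mathcal Mw_k(x)\le\eta_k\}$. By the weak type $(1,1)$ inequality and Step 2, $\mu_k(D'\setminus\Gamma_k)\to0$.

Let $m(x,r)$ be any Lebesgue median of $f$ on the cube with centre $x$ and side $r$. We claim an inequality of the type introduced in [14]. There are $r_0,C>0$ such that for all large $k$, all $f\in H_k$, almost all $x\in\Gamma_k$ and all $r\le r_0$,
$$|f(x)-m(x,r)|\le Cr\,\big[\mathcal M(|\nabla f|^2\pi_k)(x)\big]^{1/2}.\tag{5.4}$$

Let $B$ be that cube, with $r\le1$, and let $c_0=\inf_D\pi_0$. Since $x\in\Gamma_k$, for large $k$ the set $\{\pi_k<c_0/2\}$ fills at most a fraction $2^{-d-2}$ of $B$. Also, the averages over $2B$ of $\pi_k$, $\pi_k|\beta_k|$ and $\pi_k|I-\Xi_k|^2$ are at most $C$, and that of $\pi_k|\Xi_k|$ is at most $C\sqrt{\eta_k}$.

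Suppose $m(x,r)\ne m(x,r/2)$, and call these numbers $a<a'$. Put $\tilde f=0\vee\frac{f-a}{a'-a}\wedge1$. The function $\tilde f\pi_k$ vanishes on a fraction at least $2^{-d-1}$ of $B$, and is at least $c_0/2$ on a fraction at least $2^{-d-2}$. So its mean distance on $B$ from any constant is at least $2^{-d-3}c_0$. Lemma A.1, (5.2) and the Cauchy–Schwarz inequality give
$$2^{-d-3}c_0\le C\varepsilon+C_\varepsilon\Big(\sqrt{\eta_k}+r+\frac r{a'-a}\big[\mathcal M(|\nabla f|^2\pi_k)(x)\big]^{1/2}\Big).$$
Choose $\varepsilon$ small, then $r_0$ small and $k$ large. It follows that $|m(x,r)-m(x,r/2)|$ is bounded by the right side of (5.4). Sum over the sides $r2^{-j}$. Since medians converge to $f(x)$ at Lebesgue points, (5.4) follows.

*Step 4: uniform integrability.* The argument is modelled on the estimates of [4] for equations with measure data. Let $u_t(x,y)=p_k(t,x,y)/\pi_k(y)$. This function is symmetric. Moreover $u_t(x,\cdot)$ has $\mu_k$-integral $1$, and lies in $L^2(\mu_k)$ with squared norm $u_{2t}(x,x)$.

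Fix $x$, let $2\alpha=1-1/(2d)$, and put $f_t=(1+u_t(x,\cdot))^\alpha$. Then
$$\frac d{dt}\int f_t^2\,d\mu_k=\frac{2(1-2\alpha)}\alpha\,\mathcal E_k(f_t),\qquad1\le\int f_t^2\,d\mu_k\le2 .$$
Hence $\int_0^\infty\mathcal E_k(f_t)\,dt\le C$.

Let $y\in\Gamma_k$ and $r\le r_0$. We have $\pi_k\ge c_0/2$ on at least $7/8$ of the cube with centre $y$ and side $r$. By Markov's inequality, the medians of $f_t$ on this cube are at most $(1+Cr^{-d})^\alpha$. For $\lambda$ large, choose $r=C'\lambda^{-1/d}$ so that this is at most $\lambda^\alpha/2$. By (5.4), for almost all $y\in\Gamma_k$, $u_t(x,y)>\lambda$ implies $\mathcal M(|\nabla f_t|^2\pi_k)(y)\ge c\lambda^{2\alpha+2/d}$. Therefore
$$\big|\{y\in\Gamma_k:u_t(x,y)>\lambda\}\big|\le C\,\mathcal E_k(f_t)\,\lambda^{-1-3/(2d)}.$$

On $\Gamma_k$ we have $\pi_k\le C$. Integrating over levels and time gives, uniformly in $x$,
$$\int_0^\infty\!\!\int_{\Gamma_k}(u_t(x,\cdot)-\lambda)^+\,d\mu_k\,dt\le C\lambda^{-3/(2d)}.$$
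By Jensen's inequality, $e_k(t,\lambda)=\iint(u_t-\lambda)^+d\mu_k\,d\mu_k$ is nonincreasing in $t$. By stationarity, the region $y\notin\Gamma_k$ contributes at most $\mu_k(\mathbb R^d\setminus\Gamma_k)$ to it. So
$$e_k(\Delta/2,\lambda)\le C\lambda^{-3/(2d)}+\mu_k(\mathbb R^d\setminus\Gamma_k).$$
As $R$ is arbitrary,
$$\lim_{\lambda\to\infty}\limsup_ke_k(\Delta/2,\lambda)=0.\tag{5.5}$$

*Step 5: conclusion.* Let $v_x=P^k_{\Delta/2}(u_{\Delta/2}(x,\cdot)\wedge\lambda)$. Then $0\le v_x\le\lambda$ and $\mathcal E_k(v_x)\le\lambda^2/\Delta$. The function $\pi_k(x)v_x(y)\pi_k(y)$ is within $e_k(\Delta/2,\lambda)$ of $q_k$ in $L^1$.

Let $S_r^x$ and $S_r^y$ act on the first and second variable. By (5.3) and (5.5), $\lim_{r\to0}\limsup_k\|q_k-S_r^yq_k\|_1=0$. By symmetry the same holds for $S^x_r$, and hence for $S_r^xS_r^y$. For fixed $r$, weak convergence gives $S_r^xS_r^yq_k\to S_r^xS_r^yq_0$ in $L^1$. Letting $r\to0$ proves the proposition. ∎

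*Proof of Theorem 3.2.* Let $d_{BL}$ be the bounded Lipschitz distance. By Proposition 5.2 there is an $\eta>0$ such that $d_{BL}(Q_b,Q_0)\le2\eta$ implies $\|Q_b-Q_0\|\le\varepsilon/4$, for all $b\in\mathscr B$. Put $E_n=\{d_{BL}(\hat Q_n,Q_0)\le\eta\}$.

Suppose $\mathbb P_b(E_n)\ge e^{-n\delta}$ and $n\ge1/\delta$, and apply Lemma 5.1. By convexity, $d_{BL}(\bar Q,Q_0)\le\eta$. If $\delta$ is small enough, depending only on $\eta,\varepsilon,\Delta$, then $d_{BL}(Q_{\tilde b},Q_0)\le2\eta$ and $\|Q_{\tilde b}-\mu_{\tilde b}\otimes P_b\|\le\varepsilon/4$. Consequently
$$\rho(b,b_0)\le\|\mu_0-\mu_{\tilde b}\|+\|\mu_{\tilde b}\otimes P_b-Q_{\tilde b}\|+\|Q_{\tilde b}-Q_0\|<\varepsilon .$$
We have thus found uniformly exponentially powerful tests:
$$\sup_{b:\,\rho(b,b_0)>\varepsilon}\mathbb P_b(E_n)\le e^{-n\delta},\qquad n\ge1/\delta .$$

The rest is Schwartz's argument [22]. By Fubini's theorem, $\mathbb E_0\,1_{E_n}\int_{\rho>\varepsilon}L_n\,d\Pi\le e^{-n\delta}$. By ergodicity, $E_n$ holds eventually, almost surely. So the Borel–Cantelli lemma gives $\int_{\rho>\varepsilon}L_n\,d\Pi\le e^{-n\delta/2}$ eventually.

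On the other hand, $n^{-1}\log L_n(b)\to-\mathrm{KL}(b_0,b)$ almost surely whenever the limit is finite. Fubini's theorem, Fatou's lemma and (3.1) give $\int L_n\,d\Pi\ge e^{-n\delta/4}$ eventually. Take $c=\delta/4$. ∎

## 6. Proofs of the remaining results

### 6.1. Proof of Theorem 3.3

Both parts use the following construction. Suppose $\Lambda_k$ are probability measures on a set $S$ of drifts, and there is a $c>0$ such that
$$\lim_{k\to\infty}\mathbb P_0\Big(\int L_n\,d\Lambda_k<c\Big)=0\quad\text{for every }n.\tag{6.1}$$
We show that some prior satisfies (3.1) and $\Pi(S\mid\mathbb X_n)\to1$ almost surely.

Choose $k(n)$ so that the probability in (6.1) is at most $n^{-2}$. Let $g_j=b_0+j^{-1}\nabla\zeta$, with $0\ne\zeta\in C_c^\infty$. By Lemma 3.1 and (2.1), $0<\mathrm{KL}(b_0,g_j)\to0$. Hence $Z_j=\sup_nn^3L_n(g_j)$ is finite almost surely. Choose $0<v_j\le2^{-j}$ with $\mathbb P_0(v_jZ_j>2^{-j})\le2^{-j}$, and let
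$$\Pi\propto\sum_nn^{-2}\Lambda_{k(n)}+\sum_jv_j\delta_{g_j}.$$
Then (3.1) holds. By the Borel–Cantelli lemma, the first sum eventually contributes at least $cn^{-2}$ to the unnormalized integral of $L_n$, while the second contributes $O(n^{-3})$. This proves the claim.

(i) By Lemma 3.1, $V_k-V_0-a_k\to0$ in $\mu_0$-measure for some constants $a_k$. These are bounded below, since otherwise $\|\mu_k-\mu_0\|\to2$ along a subsequence. Also $p_k/p_0\to1$ in $Q_0$-probability. So (6.1) holds with $\Lambda_k=\delta_{b_k}$.

(ii) We offset the slowdown caused by an oscillating potential with a cellular flow. Let $O$ be the rotation by $\pi/2$, and put
$$w(y)=1+\kappa(\cos2y_1+\cos2y_2),\qquad a(y)=w(y)I+\tau\sin y_1\sin y_2\,O .$$
The field $a$ is equivariant under $y\mapsto(-y_1,y_2)$ and $y\mapsto(y_2+\pi,y_1)$. So its homogenized matrix [15, Chapter 1] is a scalar matrix $\alpha I$. Here $\alpha$ is the mean of $w|e_1+\nabla\chi|^2$, where $\chi$ is the periodic solution of $\operatorname{div}(a(e_1+\nabla\chi))=0$.

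At $(\kappa,\tau)=(1/4,0)$ and $(0,1)$ the function $\chi$ is nonconstant. In the first case it minimizes this mean, so $\alpha<1$. In the second, $\alpha$ is $1$ plus the mean of $|\nabla\chi|^2$, so $\alpha>1$. By continuity we can fix $\kappa\in(0,1/4)$ and $\tau$ with $\alpha=1$.

For integers $N$, the operator
$$f\mapsto\frac{\operatorname{div}(\pi_0(x)\,a(Nx)\nabla f)}{2\pi_0(x)\,w(Nx)}$$
is the generator of (1.1) for a smooth drift $b_N$ of linear growth. The invariant density is $\pi_N=(1+o(1))\,w(N\cdot)\pi_0$.

The functions $u_N=p_N(t,x,y)/\pi_N(y)$ solve divergence form parabolic equations in $(t,x)$ and in $(t,y)$, with local ellipticity bounds independent of $N$. Also $\int u_N\,\mu_N(dy)=1$. By the Nash–Moser estimates [18, 21], they are locally bounded and equicontinuous for $t>0$.

For $f\in C_c$ and $\lambda>0$, the resolvents $\int_0^\infty e^{-\lambda t}P_t^Nf\,dt$ are bounded in $L^\infty$ and in $H^1_{\rm loc}$. By the periodic homogenization theorem [15], every limit $v$ solves $\lambda v-\operatorname{div}(\alpha\pi_0\nabla v)/(2\pi_0)=f$. Since $\alpha=1$, the only bounded solution is the resolvent for $b_0$. Uniqueness of Laplace transforms identifies the limit of $u_N$. We obtain, locally uniformly,
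$$p_N(\Delta,x,y)=(1+o(1))\,w(Ny)\,p_0(\Delta,x,y).$$

Since $w\not\equiv1$, there is an $\varepsilon>0$ with $\rho(b_N,b_0)>\varepsilon$ for all large $N$. For fixed $n$ we have $L_n(b_N)=(1+o(1))\prod_{i=0}^nw(NX_{i\Delta})$. The coordinates of $\mathbb X_n$ and $2\pi$ are almost surely rationally independent. By Weyl's equidistribution theorem, $k^{-1}\sum_{N=k+1}^{2k}L_n(b_N)\to1$ almost surely. So (6.1) holds with $\Lambda_k$ uniform on $\{b_{k+1},\dots,b_{2k}\}$. ∎

### 6.2. Proof of Theorem 3.4

**Lemma 6.1.** *There is an $M_0$ with the following property. If $n^{-1/2}\le\varepsilon\le1$ and $\gamma(b_1,b_0)\ge M_0\varepsilon$, then some event $E\in\sigma(\mathbb X_n)$ satisfies $\mathbb P_0(E)\le e^{-n\varepsilon^2}$, and $\mathbb P_b(E^c)\le e^{-n\varepsilon^2}$ whenever $\|V_b-V_1\|_\infty\le\varepsilon$.*

*Proof.* Call a $C^1$ function admissible if it is constant outside a compact set. Let $\mathcal C$ be the set of symmetric probability densities $q$ on $\mathbb R^{2d}$, with marginal $\nu_q$, such that:

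(a) $\iint(f(x)-f(y))^2q\le\Delta\int|\nabla f|^2\nu_q$ for all admissible $f$;

(b) some admissible $v>0$ satisfies $e^{-2\varepsilon}v\pi_1\le\nu_q\le e^{2\varepsilon}v\pi_1$ and $\int v^{-1}|\nabla v|^2\pi_1\le C_1\varepsilon^2$.

This set is convex, because $(v,\nabla v)\mapsto|\nabla v|^2/v$ is convex.

Apply Lemma 5.1 with $\delta=\varepsilon^2$. If $\|V_b-V_1\|_\infty\le\varepsilon$, then $q_{\tilde b}\in\mathcal C$ for a suitable $C_1$. Indeed, (a) holds because $1-e^{-\Delta s}\le\Delta s$, and (b) holds with $v=\tilde g^2$. If instead $b=b_0$, the Poincaré inequality gives $\|\tilde g-1\|_{2,\mu_0}\le C\varepsilon$, and so $h(Q_{\tilde b},Q_0)\le C\varepsilon$. Thus, for a suitable $C_2$, the measure $\bar Q$ belongs in the two cases respectively to the convex sets of densities
$$\mathcal C_1=\{q:h(q,\mathcal C)\le C_2\varepsilon\},\qquad\mathcal C_0=\{q:h(q,q_0)\le C_2\varepsilon\}.$$

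We show that these sets are separated. Take $q\in\mathcal C$ and put $\eta=\varepsilon+h(q,q_0)$ and $\ell=\frac12\log v$. By (a) and (b), $\iint(\ell(x)-\ell(y))^2q\le C\varepsilon^2$. Since $q_0\le2q+2(\sqrt q-\sqrt{q_0})^2$,
$$\int1\wedge(\ell(x)-\ell(y))^2\,dQ_0\le C\eta^2 .$$
Let $m$ be a $\mu_0$-median of $\ell$, and let $f=(-1)\vee(\ell-m)\wedge1$. The spectral gap of $P_0$ gives
$$\int f^2d\mu_0\le2\operatorname{Var}_{\mu_0}f\le C\int(f(x)-f(y))^2dQ_0\le C\eta^2 .$$
Furthermore, $\int1\wedge\log^2(\nu_q/\pi_0)\,d\mu_0\le Ch^2(\nu_q,\pi_0)\le C\eta^2$. By (b), $\frac12\log(\nu_q/\pi_0)$ is within $\varepsilon$ of $\ell+V_1-V_0$. Together these bounds give $\gamma(b_1,b_0)\le C\eta$.

For large $M_0$, the sets $\mathcal C_0$ and $\mathcal C_1$ are therefore at positive Hellinger distance, and hence at positive $L^1$-distance. By the Hahn–Banach theorem there are a bounded Borel function $\phi$ and a number $t$ with $\int\phi q<t$ on $\mathcal C_0$ and $\int\phi q>t$ on $\mathcal C_1$.

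Let $E=\{\int\phi\,d\hat Q_n\ge t\}$. If $\mathbb P_0(E)\ge e^{-n\varepsilon^2}$, then $\mathbb E_0(\hat Q_n\mid E)$ lies in $\mathcal C_0$ and integrates $\phi$ to at least $t$, a contradiction. The same argument with $\mathcal C_1$ bounds $\mathbb P_b(E^c)$. ∎

Now take $\varepsilon=L''\varepsilon_n$, with $L''\ge2L'$ and $L''^2\ge L+L'$, and put $M=M_0L''$. Cover $\mathscr B_n\cap\{\gamma>M\varepsilon_n\}$ by at most $e^{L'n\varepsilon_n^2}$ uniform balls of radius $\varepsilon$ with centres in this set. Let $E$ be the union of the corresponding events. Then $\mathbb P_0(E)\to0$ and
$$\mathbb E_0\,1_{E^c}\int_{\{b\notin\mathscr B_n\text{ or }\gamma>M\varepsilon_n\}}L_n\,d\Pi\le2e^{-Ln\varepsilon_n^2}.$$

Let $Y$ be the $\Pi$-average of $\log^-L_n$ over the set in (3.2). Since $\mathbb E_0\log^+L_n\le1$, we have $\mathbb E_0Y\le n\varepsilon_n^2+1$. Jensen's inequality gives $\int L_n\,d\Pi\ge e^{-n\varepsilon_n^2-Y}$. By Markov's inequality this is at least $e^{-(L-1)n\varepsilon_n^2}$, outside an event of probability at most $(1+o(1))/(L-2)$. The theorem follows. ∎

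### 6.3. Proof of Proposition 3.5

Let $0<\delta=\|V_b-V_0\|_\infty\le1$, $g=(V_b-V_0)/\delta$ and $m_z=e^{2zg}$. For real $z$, let $k_z(x,y)=p_{b_z}(\Delta,x,y)/\pi_0(y)$, where $b_z=b_0+z\nabla g$. The value $z=\delta$ corresponds to $b$. Norms of kernels are taken in $L^2(\mu_0\otimes\mu_0)$.

*Step 1: analytic continuation.* Let $\lambda$ lie on the contour $\{1+te^{\pm3\pi i/4}:t\ge0\}$. For complex $|z|\le z_0$, with $z_0$ a small absolute constant, the form
$$\int\big(\lambda f\bar\phi+\tfrac12\nabla f\cdot\nabla\bar\phi\big)m_z\,d\mu_0$$
has modulus at least $c\|f\|_{H_0}^2$ at $\phi=f$. By the Lax–Milgram theorem its operator has an inverse $R_z(\lambda)=(1+A_0)^{-1/2}T(1+A_0)^{-1/2}$, with $\|T\|\le C$. This inverse is holomorphic in $z$.

Fix an integer $N$ with $2(N+1)\theta>1$. Then $R_z(\lambda)$ is uniformly bounded in the Schatten class of order $2(N+1)$. By Hölder's inequality,
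$$\frac{N!}{2\pi i\,\Delta^N}\int e^{\lambda\Delta}\big(R_z(\lambda)m_z\big)^{N+1}d\lambda$$
is bounded and holomorphic in Hilbert–Schmidt norm. For real $z$ we have $R_z(\lambda)m_z=(\lambda+A_{b_z})^{-1}$, so this operator is $P_{b_z}$, with kernel $k_z$.

Hence $k_z=\sum_ja_jz^j$ with $\|a_j\|_2\le Cz_0^{-j}$. The function $M=\sum_j|a_j|(z_0/2)^j$ satisfies $\|M\|_2\le C$ and $k_0\le M$. Almost everywhere, for all real $|z|\le z_0/2$,
$$k_z\ge0,\qquad|k_z-k_0-a_1z|\le CMz^2 .$$
As in Glaeser's inequality [11], taking $z=\pm(z_0/2)\sqrt{k_0/M}$ gives $|a_1|\le C\sqrt{k_0M}$. For $\delta\le z_0/2$ we obtain
$$|k_\delta-k_0|\le C\big(\delta\sqrt{k_0M}+\delta^2M\big).\tag{6.2}$$

The divergence $\mathrm{KL}(b_0,b)$ is the $\mu_0\otimes\mu_0$-integral of $k_0\log(k_0/k_\delta)-k_0+k_\delta$. Let $C'$ be large. Where $k_0\ge C'\delta^2M$, (6.2) bounds this integrand by $(k_\delta-k_0)^2/k_\delta\le C\delta^2M$. Elsewhere $k_0,k_\delta\le C\delta^2M$, and the integrand is at most $C\delta^2M(1+k_0+\log^-k_\delta)$. By the Cauchy–Schwarz inequality, it remains to show that $\|\log^-k_\delta\|_2\le C$.

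*Step 2: the logarithmic bound.* We use Nash's method [18]. Let $u_t=p_b(t,x,y)/\pi_b(y)$ and $\mu=\mu_b\otimes\mu_b$. Then $u_t$ follows the heat flow of the product diffusion at half speed.

By min–max, the eigenvalues of $A_b$ are at least $e^{-4}\lambda_j$. So $\mu$ satisfies a Poincaré inequality with a uniform constant, and $\int u_t^2\,d\mu=\operatorname{tr}e^{-2tA_b}\le C$ for $t\ge\Delta/2$. The Paley–Zygmund inequality gives $\mu(u_t\ge1/2)\ge c$ for these $t$.

For $0<\eta\le1$, let $f_t=\log(u_t+\eta)$ and $G(t)=\int f_t\,d\mu\le\log2$. Since $f_t\ge-\log2$ on a set of measure at least $c$, we have $\int f_t^2\,d\mu\le C(1+\operatorname{Var}_\mu f_t)$. Thus, for $t\ge\Delta/2$,
$$G'(t)=\tfrac14\int|\nabla f_t|^2d\mu\ge c\int f_t^2\,d\mu-C\ge cG(t)^2-C .$$
This Riccati inequality forces $G(3\Delta/4)\ge-C$. Integrating it then gives $\int_{3\Delta/4}^\Delta\int f_t^2\,d\mu\,dt\le C$.

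The function $u\mapsto(\log^-(u+\eta))^2$ is convex, so $\int(f_t^-)^2d\mu$ is nonincreasing in $t$. It is therefore at most $C$ at $t=\Delta$. Let $\eta\to0$ and use $e^{-2}\le\pi_b/\pi_0\le e^2$ to obtain $\|\log^-k_\delta\|_2\le C$. ∎

## 7. Concluding remarks

For scalar and gradient diffusions, the Kullback–Leibler property alone yields strong consistency, and the tests behind this result also yield optimal rates. The proofs use that the diffusion coefficient is known and that the likelihood includes the stationary density of $X_0$.

Some questions remain. Examples 4.2 and 4.3 assume that the drift is known outside a cube. Theorem 3.4 makes no such assumption, but we have not derived sharp rates for unknown tails. For non-gradient drifts, Theorem 3.3 rules out strong consistency under (3.1) alone. We do not know whether weak consistency survives in that case.

## Appendix: Allard's constancy lemma

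The lemma is due to Allard [2]. We include a proof, following the argument of [7].

**Lemma A.1.** *For every $\varepsilon>0$ there is a $C_\varepsilon$, depending only on $\varepsilon$ and $d$, with the following property. Let $B$ be a cube of side $r$ and $2B$ its concentric double. Let $u\ge0$, a matrix field $F$ and a vector field $G$ be integrable on $2B$, with $\nabla u=\operatorname{div}F+G$ in distributions. Then the mean $\bar u$ of $u$ over $B$ satisfies*
$$\int_B|u-\bar u|\le\varepsilon\int_{2B}u+C_\varepsilon\int_{2B}(|F|+r|G|).$$

*Proof.* By scaling, let $r=1$. If the claim fails, there are $u_j,F_j,G_j$ with $\int_{2B}u_j=1$, $\|F_j\|_1+\|G_j\|_1\to0$ and $\int_B|u_j-\bar u_j|>\varepsilon$. After mollification we may assume that they are smooth on $\frac74B$.

Take a smooth $\zeta\ge0$, equal to $1$ on $B$ and supported in $\frac32B$. Then $\nabla(\zeta u_j)=\operatorname{div}(\zeta F_j)+G_j'$, with $G'_j$ bounded in $L^1$. With $\mathcal J=(1-\operatorname{div}\nabla)^{-1}$, it follows that $\zeta u_j=v_j+w_j$, where
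$$v_j=\mathcal J(\zeta u_j-\operatorname{div}G'_j),\qquad w_j=-\mathcal J\operatorname{div}\operatorname{div}(\zeta F_j).$$
The kernel of $\mathcal J$ and its gradient are integrable, so $(v_j)$ is relatively compact in $L^1_{\rm loc}$. The operator $\mathcal J\operatorname{div}\operatorname{div}$ is a Mikhlin multiplier, hence of weak type $(1,1)$. So $w_j\to0$ in measure, and also in distributions.

Since $u_j\ge0$, we have $w_j^-\le|v_j|$. Vitali's theorem gives $w_j^-\to0$ in $L^1_{\rm loc}$. Therefore
$$\int\zeta|w_j|=\int\zeta w_j+2\int\zeta w_j^-\to0 .$$
A subsequence of $(u_j)$ thus converges in $L^1(B)$. Its limit has zero gradient, which contradicts $\int_B|u_j-\bar u_j|>\varepsilon$. ∎
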